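\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\dbar}{\bar\partial}

\begin{document}
\title{\small Almost complex and symplectic Kodaira dimensions: a short comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Zhang that $\kappa^J\le \kappa^J_W\le\kappa^s$ on every tamed almost complex $4$-manifold. Pseudoholomorphic curves are contracted in the intersection lattice only, and parameters are counted on irreducible curves only. The proof uses neither Seiberg--Witten invariants nor integrable models near singular curves. It also shows that the Weil divisor version of the Iitaka dimension is at most $2$ for every class, as Chen and Zhang asked. An appendix gives a direct proof of their integrability theorem for the top Iitaka dimension.
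\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Kodaira dimension of a K\"ahler surface can be read from the growth of the plurigenera, from the growth of the families of pluricanonical divisors, or from two intersection numbers on a minimal model. On a tamed almost complex $4$-manifold, these descriptions lead to three invariants, which Chen and Zhang compare in \cite{CZ2}.

More precisely, let $(X,J)$ be an almost complex $4$-manifold tamed by a symplectic form $\omega$. A pseudoholomorphic line bundle is a complex line bundle $L$ with a $\C$-linear operator $\dbar_L:\Gamma(L)\to\Gamma(\Lambda^{0,1}\otimes L)$ obeying the Leibniz rule. The kernel $H^0(X,L)$ of this operator is finite dimensional \cite{CZ}. The main example is $\mathcal K_X=\Lambda^{2,0}$, whose first Chern class we call $K$. For $e\in H^2(X,\mathbb Z)$, let $\M_e$ be the moduli space of $J$-holomorphic subvarieties in class $e$, and let $\dim\M_e$ be half of its covering dimension.

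\begin{defn}[\cite{CZ,CZ2}]
The Iitaka dimensions of $L$ and of $e$ are
$$\kappa^J(X,L)=\limsup_{m\to\infty}\frac{\log\dim H^0(X,L^{\otimes m})}{\log m},\qquad
\kappa_W^J(X,e)=\limsup_{m\to\infty}\frac{\log(1+\dim\M_{me})}{\log m},$$
where a term is $-\infty$ if $H^0(X,L^{\otimes m})=0$, respectively if $\M_{me}=\emptyset$. The Kodaira dimensions are $\kappa^J(X)=\kappa^J(X,\mathcal K_X)$ and $\kappa^J_W(X)=\kappa^J_W(X,K)$.
\end{defn}

In \cite{CZ2}, $\dim\M_e$ is described through continuous parametrizations. That wording has to be read so as to exclude space-filling curves, and the covering dimension does this. Remark \ref{dimrem} explains the point and shows that a definition by parameter spaces gives the same $\kappa_W^J$.

\begin{defn}[\cite{L}]
Let $(X_0,\omega_0)$ be any minimal model of $(X,\omega)$, with canonical class $K_0$. The symplectic Kodaira dimension $\kappa^s(X)$ is $-\infty$ if one of $K_0\cdot[\omega_0]$, $K_0^2$ is negative. It is $0$ if both vanish, $1$ if $K_0\cdot[\omega_0]>0=K_0^2$, and $2$ if both are positive.
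\end{defn}

Our purpose is to give a simpler proof of the following, which is Theorem 1.5 of \cite{CZ2}.

\begin{thm}[Chen--Zhang]\label{main}
For every tamed almost complex $4$-manifold $(X,J)$,
$$\kappa^J(X)\le\kappa^J_W(X)\le\kappa^s(X).$$
\end{thm}

The difficulty is in the second inequality, since $J$ is not generic and $X$ is not minimal. The only earlier proof we know is that of \cite{CZ2}. It uses a uniqueness lemma for reducible subvarieties through weighted points, and Seiberg--Witten theory through \cite{p=h}. To blow curves down, it makes $J$ integrable near a singular subvariety by a theorem of Sikorav \cite{Sik}, refined so as to keep $J$ tamed. The case $\kappa^s=0$ rests on a separate study of exceptional curves of the first kind.

We replace these by two short arguments. The first is a parameter count in which only irreducible curves are compared. It needs no information about the class, and so it gives the following bound (Corollary \ref{growth}), asked for in Section 5.2 of \cite{CZ2}.

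\begin{thm}
For every tamed almost complex $4$-manifold and every class $e$, we have $\kappa_W^J(X,e)\le 2$.
\end{thm}

The second is Theorem \ref{mmp}, which treats the cases $\kappa^s=-\infty,0,1$ together. We never push a subvariety down to another manifold. Instead, we project its class orthogonally to a set of exceptional classes. One application of the adjunction inequality shows that this set can be enlarged until the projection of $K$ is nef.

Several ideas come from earlier work. The projection is the combinatorial blowdown of Li--Zhang \cite{LZ} and Zhang \cite{p=h}, modelled on the classical theory of minimal surfaces, and the first step of our induction is the argument of Lemma 2.1 in \cite{p=h}. The existence of exceptional spheres relative to a given curve, proved within Lemma \ref{sphere}, is a simple case of Theorem 1.2.7 of McDuff--Opshtein \cite{MO}. Fixing curves by points and by transverse disks appears in \cite{s2mod,CZ2}. For the first inequality we keep the argument of \cite{CZ2}, adding the continuity that a dimension estimate requires. No result of \cite{CZ2} is used in our proofs.

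Section \ref{moduli} contains the parameter count, Section \ref{blow} the blowdown, and Section \ref{compare} the proof of Theorem \ref{main}. The appendix, which is independent of the rest, reproves the integrability theorem of \cite{CZ2}. The manifold $X$ is always closed and connected, and we identify homology and cohomology classes by Poincar\'e duality.

\section{Moduli spaces of subvarieties}\label{moduli}
In this section, we recall the standard facts about pseudoholomorphic curves that we need, and then bound $\dim \M_e$ by the self-intersections of irreducible components.

\subsection{Curves and subvarieties}
A \emph{curve} is the image of a somewhere injective $J$-holomorphic map from a closed connected Riemann surface. It is \emph{rational} if that surface is a sphere. A \emph{subvariety} is a finite, possibly empty, sum $\Theta=\sum m_CC$ of distinct curves with positive integer multiplicities, and $|\Theta|$ is its support. A sequence in $\M_e$ converges if the supports converge in the Hausdorff distance and the integrals of every smooth $2$-form converge. A \emph{disk} is an embedded closed $J$-holomorphic disk. Small disks exist tangent to any given complex line in $TX$ \cite{NW}. We use the following.

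\begin{enumerate}
\item[(A)] \emph{Positivity and adjunction} (\cite{MW}, \cite[Appendix E]{MS}). Two distinct curves meet in finitely many points. Each contributes at least $1$ to the intersection number, and exactly $1$ only at a transverse intersection of smooth points. The same holds for a curve and a disk whose boundary misses it. Every curve satisfies $C^2+K\cdot C\ge-2$, with equality only if $C$ is an embedded sphere.
\item[(B)] \emph{Compactness} (\cite[Proposition 3.1]{T}). Each $\M_e$ is compact. It is metrizable because its elements have bounded area.
\end{enumerate}

For a disk $\Delta$, the integer $\Theta\cdot\Delta$ is \emph{locally constant} on the open set of those $\Theta\in\M_e$ which miss $\partial\Delta$. Indeed, it is the integral over $\Theta$ of a Thom form of $\Delta$, cut off near $\partial \Delta$.

By tameness, every $2$-form $\nu$ satisfies $|\nu(v,Jv)|\le c_\nu\,\omega(v,Jv)$ for some constant $c_\nu$. Applying this to closed forms that span $H^2(X,\mathbb R)$, we see that the norm of the class of a subvariety is at most a constant times its $\omega$-area. Hence subvarieties of bounded area lie in finitely many classes, and there is a constant $c>0$ such that every curve satisfies
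\begin{equation}\label{area}
1\le c\,[\omega]\cdot C,\qquad C^2\le c\,([\omega]\cdot C)^2.
\end{equation}

\subsection{Counting parameters}
For a curve $C$, put $n(C)=\max\{C^2+1,0\}$.

\begin{prop}\label{count}
Suppose that $\sum_{C\subset|\Theta|}n(C)\le N$ for all $\Theta\in\M_e$. Then $\M_e$ is a countable union of compact sets, each homeomorphic to a subset of $\C^N$. In particular, $\dim\M_e\le N$.
\end{prop}
\begin{proof}
The elements of $\M_a$ which are reducible or multiple form a closed set: it is the union of the images of finitely many compact spaces $\M_b\times\M_{a-b}$ under addition. So the space $\mathcal C$ of all curves, topologized as a disjoint union over their classes, is locally compact and second countable.

Given $C\in\mathcal C$, choose $n(C)$ disjoint disks, each meeting $C$ transversely at a single point, which is interior to the disk and smooth on $C$. A nearby curve has intersection number $1$ with each disk. By (A) it meets each disk in exactly one point, and this point varies continuously because the supports do. Again by (A), two distinct curves in the class of $C$ cannot have $n(C)>C^2$ points in common. So a neighborhood of $C$ injects continuously into $\C^{n(C)}$. It follows that $\mathcal C$ has a countable base of compact neighborhoods $U$, each consisting of curves $C$ in one class and each embedding in $\C^{n(C)}$.

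For $\sum_{i=1}^r m_iC_i\in\M_e$, choose pairwise disjoint members $U_i\ni C_i$ of this base. The map
$$U_1\times\dots\times U_r\to\M_e,\qquad (C_1',\dots,C_r')\mapsto\textstyle\sum m_iC_i'$$
is continuous and injective, so its image is compact and embeds in $\C^N$. There are countably many such maps, and their images cover $\M_e$. Finally, a separable metric space which is a countable union of closed sets of covering dimension at most $2N$ has covering dimension at most $2N$ \cite[Chapter III]{HW}.
\end{proof}

\begin{cor}\label{growth}
For every class $e$, we have $\kappa_W^J(X,e)\le2$. If all components of all subvarieties in the classes $me$, $m\ge1$, have $C^2\le0$, then $\kappa_W^J(X,e)\le1$.
\end{cor}
\begin{proof}
An element $\Theta\in\M_{me}$ has area $A=m[\omega]\cdot e$. By \eqref{area}, it has at most $cA$ components, and $\sum_{C\subset|\Theta|} n(C)\le cA+cA^2$. The quadratic term is absent when all components have $C^2\le0$. Now apply Proposition \ref{count}.
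\end{proof}

\section{The canonical class of the minimal model}\label{blow}
In this section, we show that the canonical class of the minimal model is nef as soon as some multiple of $K$ is represented by a subvariety.

\subsection{Exceptional classes}
A class $E$ is \emph{exceptional} if it is represented by an embedded $\omega$-symplectic sphere of square $-1$. Then $K\cdot E=-1$ and $[\omega]\cdot E>0$. We use two more standard facts.

\begin{enumerate}
\item[(C)] \emph{Exceptional spheres} (\cite{McD}, \cite[Theorems B and C]{W}). For a generic $\omega$-tame almost complex structure, every exceptional class contains an embedded pseudoholomorphic sphere. Consequently, distinct exceptional classes pair nonnegatively, and pairwise orthogonal ones are represented by disjoint symplectic spheres. By Gromov compactness, for \emph{every} $\omega$-tame structure each exceptional class contains a subvariety with rational components. Blowing down a maximal collection of disjoint exceptional spheres gives a minimal model.
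\item[(D)] \emph{Transversality} (\cite[Chapter 3]{MS}, \cite[Chapter 2]{W}). Let $C$ be an embedded curve. For a generic $\omega$-tame $J'$ equal to $J$ at the points of $C$, every rational $J'$-curve $D\ne C$ is regular. Its index $-2K\cdot D-2$ is then nonnegative, so $K\cdot D<0$.
\end{enumerate}

\begin{lem}\label{sphere}
Let $C$ be an embedded $J$-holomorphic sphere, and let $E_1,\dots,E_r$ be pairwise orthogonal exceptional classes with $C\cdot E_i=1$. Then $[C]+\sum E_i$ is represented by an embedded symplectic sphere.
\end{lem}
\begin{proof}
Take $J'$ as in (D), and represent $E_i$ by a $J'$-subvariety with rational components. Since $E_i^2<0$, some component $D_i$ has $D_i\cdot E_i<0$. Then $D_i^2<0$ by positivity. Also $D_i\neq C$, so $K\cdot D_i<0$. By adjunction, $D_i$ is an embedded sphere of square $-1$. Its class is exceptional and pairs negatively with $E_i$, so it equals $E_i$.

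By (A), the spheres $D_i$ are disjoint and each meets $C$ once, transversely. It remains to smooth these nodes. In small coordinates in which the two branches are the axes and $J'$ is standard at the origin, replace $zw=0$ by $zw=\epsilon\chi(z,w)$, with $\chi$ a cutoff function. For small $\epsilon$, the new tangent planes are close to $J'$-complex lines, so the resulting sphere is symplectic.
\end{proof}

\subsection{Blowing down in the lattice}
The following is the main step.

\begin{thm}\label{mmp}
Suppose that $\M_{mK}\ne\emptyset$ for some $m\ge1$. Then $X$ has finitely many exceptional classes $E_1,\dots,E_k$, they are pairwise orthogonal, and $P=K-\sum E_i$ has the following properties.
\begin{enumerate}
\item $P\cdot C\ge0$ for every curve $C$. Moreover $P^2\ge0$ and $P\cdot[\omega]\ge0$.
\item If $P\cdot[\omega]=0$, then each $\M_{mK}$ has at most one point.
\item If $P^2=0$, then all components of all elements of each $\M_{mK}$ have $C^2\le0$.
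\end{enumerate}
\end{thm}
\begin{proof}
Consider curves $C_1,\dots,C_k$ and pairwise orthogonal exceptional classes $E_1,\dots,E_k$ such that
\begin{equation}\label{tri}
E_i-[C_i]\ \text{ is a nonnegative integral combination of } E_1,\dots,E_{i-1}.
\end{equation}
We allow $k=0$. Since $k\le b_2(X)$, we can choose such a sequence with $k$ maximal. Let
$$\pi x=x+\sum_i(x\cdot E_i)E_i$$
be the orthogonal projection onto the complement of the $E_i$. Then $\pi K=K-\sum E_i=:P$.

By \eqref{tri}, the classes $[C_i]$ are linearly independent, $\pi C_i=0$, and each $E_i$ is a nonnegative combination of the $[C_j]$. Thus a curve $C$ other than the $C_j$ has $C\cdot E_i\ge0$ for all $i$, and so $[\omega]\cdot\pi C>0$. For any curves $C,D$ we have
$$\pi C\cdot\pi D=C\cdot D+\sum_i(C\cdot E_i)(D\cdot E_i).$$
Hence $(\pi C)^2\ge C^2$, and $\pi C\cdot\pi D\ge0$ whenever $C\ne D$. (The last product is zero if $C$ or $D$ is one of the $C_j$.) Now let $\sum m_DD$ be any element of any $\M_{mK}$, and put $m_C=0$ if $C$ is not a component. Projecting, and then pairing with $\pi C$, we get
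\begin{equation}\label{key}
mP=\sum m_D\,\pi D,\qquad m\,P\cdot C\ge m_C(\pi C)^2\quad\text{for every curve } C.
\end{equation}

Suppose that $P\cdot C<0$ for some curve $C$. Then $C$ is not one of the $C_j$, and $(\pi C)^2<0$ by \eqref{key}. Writing $a_i=C\cdot E_i\ge 0$, we find
$$-2\ \ge\ (\pi C)^2+P\cdot C\ =\ (C^2+K\cdot C)+\sum_i a_i(a_i-1)\ \ge\ -2.$$
So equality holds throughout: $(\pi C)^2=-1$, the curve $C$ is an embedded sphere, and each $a_i$ is $0$ or $1$. By Lemma \ref{sphere}, the class $\pi C=[C]+\sum a_iE_i$ is exceptional. Then $C_{k+1}=C$ and $E_{k+1}=\pi C$ extend our sequence, against maximality. Therefore $P\cdot C\ge0$ for all curves.

If $E$ were an exceptional class other than the $E_i$, then (C) would give $P\cdot E\ge0$ and $E_i\cdot E\ge0$, contradicting $K\cdot E=-1$. So the $E_i$ are all the exceptional classes.

Finally, \eqref{key} gives
$$m\,P\cdot[\omega]=\sum m_D\,[\omega]\cdot\pi D,\qquad mP^2=\sum m_D\,P\cdot D,$$
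and all terms on the right are nonnegative. This proves (1). If the first sum vanishes, every component is one of the $C_j$, and linear independence determines the multiplicities. This proves (2). If the second sum vanishes, every component $C$ has $P\cdot C=0$, so $C^2\le(\pi C)^2\le0$ by \eqref{key}. This proves (3).
\end{proof}

\section{Comparison of the Kodaira dimensions}\label{compare}
We first pass from sections to subvarieties. As in \cite{CZ2}, this relies on a theorem of Zhang \cite[Theorem 1.2 and Corollary 1.3]{Z2}: the zero set of a nonzero $s\in H^0(X,L)$ is a finite union of curves.

Over a disk, $\dbar_L$ makes $L$ a holomorphic bundle and $s$ a holomorphic section. Give each curve in $s^{-1}(0)$ the multiplicity equal to the vanishing order of $s$ on a small disk transverse to it at a smooth point of $s^{-1}(0)$. This order is the winding number of $s$ along the boundary of the disk, so it does not depend on the disk. The resulting subvariety $Z(s)$ represents the Euler class $c_1(L)$.

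\begin{lem}\label{sections}
The map $[s]\mapsto Z(s)$ embeds $\mathbb PH^0(X,L)$ in $\M_{c_1(L)}$. Consequently, $\kappa^J(X,L)\le\kappa_W^J(X,c_1(L))$.
\end{lem}
\begin{proof}
Suppose $Z(s)=Z(s')$. Pick $x$ with $s(x)\ne0$, and $\lambda\in\C$ such that $t=s'-\lambda s$ vanishes at $x$. If $t\ne0$, then $Z(t)$ contains $Z(s)$ with multiplicities, as one sees on transverse disks, and it also contains a curve through $x$. This is impossible, since $Z(t)$ and $Z(s)$ have the same area. So the map is injective.

Suppose $s_j\to s\neq0$. By (B), continuity follows if every subsequential limit $\Theta$ of $Z(s_j)$ equals $Z(s)$. Clearly $|\Theta|\subset s^{-1}(0)$. Let $\Delta$ be one of the disks defining the multiplicities of $Z(s)$. The number $Z(s_j)\cdot\Delta$ is the winding number of $s_j$ along $\partial\Delta$, which for large $j$ is that of $s$. By local constancy, $\Theta\cdot\Delta=Z(s)\cdot\Delta$. Hence $\Theta=Z(s)$.

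A continuous injection of a compact space is an embedding. Applying this to $L^{\otimes m}$ gives $\dim H^0(X,L^{\otimes m})\le1+\dim\M_{mc_1(L)}$ whenever the left side is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first inequality is Lemma \ref{sections} with $L=\mathcal K_X$.

For the second, we may assume that some $\M_{mK}$ is nonempty, since otherwise $\kappa_W^J(X)=-\infty$. Then Theorem \ref{mmp} applies. By (C), blowing down disjoint spheres in the classes $E_1,\dots,E_k$ gives a minimal model $(X_0,\omega_0)$. Its cohomology in degree $2$ is the orthogonal complement of the $E_i$, with $K_0=P$ and $[\omega_0]=\pi[\omega]$. Thus $K_0^2=P^2$ and $K_0\cdot[\omega_0]=P\cdot[\omega]$, and $\kappa^s(X)\ge0$ by Theorem \ref{mmp}(1).

If $\kappa^s(X)=0$, then $\kappa_W^J(X)=0$ by Theorem \ref{mmp}(2). If $\kappa^s(X)=1$, then $\kappa_W^J(X)\le1$ by Theorem \ref{mmp}(3) and Corollary \ref{growth}. If $\kappa^s(X)=2$, then $\kappa_W^J(X)\le2$ by Corollary \ref{growth}.
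\end{proof}

\begin{remk}\label{dimrem}
\upshape
The description of $\dim\M_e$ in \cite{CZ2} takes the least dimension of complex manifolds that map continuously onto neighborhoods in $\M_e$. This cannot be meant literally. On a smooth quintic surface, every $\M_{mK}$ is a projective space, hence a continuous image of $\C P^1$, and the first inequality of Theorem \ref{main} would read $2\le0$.

The proof in \cite{CZ2} uses parameter spaces which are subsets of manifolds. To keep this formulation, let $d(\M_e)$ be the least $n$ such that $\M_e$ is locally parametrized \emph{homeomorphically} by subsets of $\C^n$. A compact metric space of covering dimension $q$ embeds in $\mathbb R^{2q+1}$ \cite[Chapter V]{HW}. Therefore
$$\dim\M_e\le d(\M_e)\le 2\dim\M_e+1,$$
and the two notions define the same $\kappa^J_W$. So Theorem \ref{main} holds for both.
\end{remk}

\appendix
\section{Integrability at the top Iitaka dimension}
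Let $(X,J)$ now have any real dimension $2n$, with $J$ not necessarily tamed, and let $L$ be a pseudoholomorphic line bundle. A basis of $H^0(X,L^{\otimes m})$ defines a pseudoholomorphic map $\Phi_m$ from the complement of its base locus to a projective space. The invariant $\kappa_J(X,L)$ of \cite{CZ2} is the largest complex dimension of the images of these maps. By the constant rank theorem and Sard's theorem \cite{Sar}, the Hausdorff dimension of the image of a smooth map is the maximal rank of its differential. So $\kappa_J(X,L)$ is the maximal complex rank of the $d\Phi_m$.

The following is Theorem 1.3 of \cite{CZ2}. Our proof uses the classical Jacobian section of a linear system, and needs no analytic structure on the image.

\begin{thm}[Chen--Zhang]
If $\kappa_J(X,L)=n$, then $J$ is integrable. If $\dim H^0(X,L)\ge2$, then $\kappa_J(X,L)\ge1$.
\end{thm}
\begin{proof}
A nonzero pseudoholomorphic section of a line bundle is nonzero on a dense open set. This is Aronszajn's unique continuation theorem \cite{Ar} for $\dbar_L^*\dbar_L$, whose principal part is a multiple of the Laplacian. In particular, the ratio of two independent sections is not constant on any open set, which proves the second statement.

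If $\kappa_J(X,L)=n$, there are $s_0,\dots,s_n\in H^0(X,L^{\otimes m})$ and a point where $s_0\ne0$ and the functions $f_i=s_i/s_0$, $1\le i\le n$, have $\C$-independent differentials. By the Leibniz rule, the $df_i$ have type $(1,0)$. Choose a connection $\nabla$ on $L^{\otimes m}$ whose $(0,1)$ part is its $\dbar$-operator, and put
$$W=\sum_{i=0}^n(-1)^is_i\,\nabla s_0\wedge\dots\wedge\widehat{\nabla s_i}\wedge\dots\wedge\nabla s_n\ \in\ \Gamma\bigl(\Lambda^{n,0}\otimes L^{\otimes m(n+1)}\bigr).$$
On the dense set $\{s_0\ne0\}$ the connection terms cancel, and $W=s_0^{n+1}\,df_1\wedge\dots\wedge df_n$. Since $df_1\wedge\dots\wedge df_n$ is closed, $\dbar W=0$ on this set, and hence on $X$. As $W$ is not identically zero, it is nonzero on a dense open set. Wherever $s_0$ and $W$ are both nonzero, $(f_1,\dots,f_n)$ is a local holomorphic chart. So the Nijenhuis tensor vanishes on a dense set, hence everywhere, and $J$ is integrable by the Newlander--Nirenberg theorem.
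\end{proof}

\end{document}
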